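# Chiral phase transitions: exact stability exponents in two and fewer dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability exponents of the chiral fixed point of the $N$-vector chiral model are found without resummation for $D\le2$, in the fixed-dimension massive scheme. For $N\ge3$ they are real: $\omega_1=(2-D)(4-D)/2$ and $\omega_2=4-D$. For $D=0,1$ the fixed-point coordinates are also obtained in closed form. In two dimensions the fixed point is approached logarithmically and without rotation. The exponents there are $0$ and $2$, under a nondegeneracy condition that is checked at large $N$. They replace both the complex five-loop estimate for $N=3$ and the values $\omega_1=\omega_2=2$ that have been regarded as exact for larger $N$. The three-dimensional problem is not settled here.

---

Whether noncollinear magnets and frustrated Josephson arrays form a universality class of their own has been debated for decades. For $N=2,3$, resummed renormalization-group (RG) series in fixed dimension give a stable focus in both $D=2$ and $D=3$ [1,2]. For $D=2$, $N=3$, the five-loop result is $\omega_\pm=1.55(25)\pm i\,0.55(35)$. Later work has put this picture in doubt. The estimates depend strongly on the resummation parameters [3], and ten-loop series in $D=3$ point to an artifact without proving it [4]. Complex exponents also contradict reflection positivity if the fixed point is conformally invariant [5]. None of these objections tells us where the flow of this scheme actually goes. The values accepted as exact are $\omega_1=\omega_2=2$ for $D=2$, $N\ge4$ [2,6], and the series themselves reproduce them poorly.

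In this work we determine the infrared end of the flow for $D\le2$. For $N\ge3$ it is a fixed point with
$$
\omega_1=\tfrac12(2-D)(4-D),\qquad \omega_2=4-D . \tag{1}
$$
The derivation uses controlled asymptotic expansions, at the usual level of rigor of field theory. Equation (1) requires that two amplitude vectors be linearly independent. We verify this for every $N\ge3$ in $D=1$, and for large $N$ in all $0<D\le2$. For $D=2$ and small $N$, including $N=3$, it remains an assumption. The absence of spirals at this fixed point does not depend on it. The case $D=0$ is solved directly.

Let $\Phi=(\phi_1,\phi_2)$ be an $N\times2$ matrix, and put $S=\phi_1^2+\phi_2^2$ and $T^2=(\phi_1^2-\phi_2^2)^2+4(\phi_1\cdot\phi_2)^2$. Up to a constant, the Hamiltonian of Ref. [1] is
$$
\mathcal H=\int d^Dx\,\Big\{\tfrac12\,\mathrm{tr}\,\partial_\mu\Phi^T\partial_\mu\Phi+a(S-2\rho^2)^2+bT^2\Big\}, \tag{2}
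$$
with $a=(2u_0-v_0)/48$, $b=v_0/48$ and $r=-8a\rho^2$. It is stable and has a chiral ground state for $a,b>0$.

In a uniform field $-h_1\Phi_{11}-h_2\Phi_{22}$, the zero-momentum renormalization conditions are equivalent to the following expansion of the free-energy density:
$$
f=f_0-\frac\chi2(h_1^2+h_2^2)+\frac{\chi^2}{24m^D}\,g(h_1,h_2)+\dots, \tag{3}
$$
$$
g(h_1,h_2)=u(h_1^2+h_2^2)^2-2v\,h_1^2h_2^2 .
$$
Here $m$ is the second-moment mass. An RG trajectory is the curve $(u,v)$ traced at fixed $a,b$ as $m$ decreases.

The separation of neighboring trajectories is described by the matrix $J=\partial(u,v)/\partial(\ln a,\ln b)$ at fixed $m$. It obeys $m\partial_mJ=\Omega J$, where $\Omega$ is the stability matrix. We define $\omega_{1,2}$ by requiring that the singular values of $J$ behave as $m^{\omega_i+o(1)}$. If the $\beta$-functions are differentiable at the fixed point, these are the real parts of the eigenvalues of $\Omega$. The definition remains meaningful when they are not. At a focus $\omega_1=\omega_2$, and the displacement from the fixed point rotates with $\ln m$.

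The mass can vanish either as $\rho\to\infty$ or at a critical point with finite $r$. For $D\le1$ only the first possibility exists. We treat it now and return to the second later.

Write $\Phi=QP$, with $Q^TQ=1$ and $P=s+t_1\tau_3+t_2\tau_1$, where $\tau_i$ are Pauli matrices. Define $\alpha_\mu=Q_1\cdot\partial_\mu Q_2$ from the columns of $Q$, and let $B_\mu=(1-QQ^T)\partial_\mu Q$. The density in Eq. (2) becomes
$$
(\partial s)^2+(\nabla t)^2+s^2\alpha^2+\tfrac12\mathrm{tr}(BP^2B^T)+4a(s^2+t^2-\rho^2)^2+16b\,s^2t^2 . \tag{4}
$$
Here $\nabla$ is the covariant derivative with $\alpha_\mu$ as gauge field. The fields $\sigma=s-\rho$ and $t$ are heavy, with $M_s^2=16a\rho^2$ and $M_t^2=16b\rho^2$. Integrating them out leaves, at the two-derivative level, the sigma model
$$
\mathcal L=\frac A2\big(\mathrm{tr}B^TB+y\,\alpha^2\big). \tag{5}
$$
At tree level $A=\rho^2$ and $y=2$. The loop expansion runs in $M^{D-2}/\rho^2$ and the derivative expansion in $m^2/M^2$. Both parameters vanish as $\rho\to\infty$.

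We need the one-loop correction to $y$. Shift $\alpha\to\alpha+\partial\vartheta$ and $B\to B+\partial\pi$, and use dimensional regularization, so that purely massless loops vanish. Put
$$
I(M)=\frac{\Gamma(1-D/2)}{(4\pi)^{D/2}}M^{D-2},\qquad I_{s,t}=I(M_{s,t}).
$$
The $t$ loop produces no $\alpha^2$ term, by gauge invariance, and it gives $\langle t^2\rangle=I_t$. The heavy and light fields mix through the vertices
$$
4\rho\sigma\,\alpha\cdot\partial\vartheta,\qquad 2\rho\sigma\,\mathrm{tr}(B^T\partial\pi),\qquad 2\rho\,\mathrm{tr}\big[B(t_1\tau_3+t_2\tau_1)\partial\pi^T\big].
$$
The light propagators contribute $1/(2D\rho^2)$ for $\partial\vartheta$ and $1/(D\rho^2)$ for $\partial\pi$. Each heavy propagator contributes $I/2$. At second order the three vertices therefore give $-2I_s\alpha^2/D$, $-I_s\,\mathrm{tr}B^TB/D$ and $-2I_t\,\mathrm{tr}B^TB/D$. Hence
$$
\frac{yA}{2}=\langle s^2\rangle-\frac2DI_s,\qquad A=\langle s^2\rangle-\frac2DI_s+\Big(1-\frac4D\Big)I_t .
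$$
The radial mode cancels in the ratio, and
$$
y=2+\frac{2(4-D)}{D}\,\frac{I(M_t)}{\rho^2}+\dots \tag{6}
$$

For $D<2$ the model (5) needs no cutoff. By dimensional analysis $m^{2-D}\propto1/A$, and its couplings depend on $y$ alone: $(u,v)=F(y)$. The first operators omitted from Eq. (5) come from tree-level exchange of $\sigma$ and $t$. Their relative weights are $m^2/M_s^2\propto m^{4-D}/a$ and $m^2/M_t^2\propto m^{4-D}/b$. Thus
$$
(u,v)=F(y)+m^{4-D}\Big(\frac{R_a}{a}+\frac{R_b}{b}\Big)+\dots,\qquad
y-2\propto\Big(\frac{m^{4-D}}{b}\Big)^{(2-D)/2}, \tag{7}
$$
where $R_a$ and $R_b$ are constant vectors. All omitted terms are real powers of $m$, so nothing oscillates. The trajectories first collapse onto the curve $F(y)$ and then slide along it to $F(2)$.

Since $y$ is independent of $a$ at leading order, Eq. (7) gives
$$
\|J\|\propto |F'|\,m^{(2-D)(4-D)/2},\qquad \det J\propto\det(F',R_a)\,m^{(2-D)(4-D)/2+4-D}.
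$$
This establishes Eq. (1) for $0<D<2$, provided that
$$
\det(F',R_a)\neq0 . \tag{8}
$$
Noninteger $D$ is understood by the usual continuation. We now take the integer dimensions in turn.

For $D=0$ the model is an ordinary integral, with $\chi=1/m^2=\langle S\rangle/2N$. Equation (3) gives
$$
u=3-\frac{\langle\Phi_{11}^4\rangle}{\chi^2},\qquad u-v=3-\frac{3\langle\Phi_{11}^2\Phi_{22}^2\rangle}{\chi^2}.
$$
Averaging over $O(N)$,
$$
\langle\Phi_{11}^4\rangle=\frac{3\langle\phi_1^4\rangle}{N(N+2)},\qquad
\langle\Phi_{11}^2\Phi_{22}^2\rangle=\frac{\langle(N+1)\phi_1^2\phi_2^2-2(\phi_1\cdot\phi_2)^2\rangle}{N(N-1)(N+2)} . \tag{9}
$$
Averaging over $O(2)$ replaces $\phi_1^4$, $\phi_1^2\phi_2^2$ and $(\phi_1\cdot\phi_2)^2$ by $(2S^2+T^2)/8$, $(2S^2-T^2)/8$ and $T^2/8$, respectively. With $X=\langle S^2\rangle/\langle S\rangle^2-1$ and $Y=\langle T^2\rangle/\langle S\rangle^2$, we obtain the identities
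$$
u=\frac{6-3N(X+Y/2)}{N+2},\qquad v=\frac{3N\,[2+2X-(N+1)Y]}{(N-1)(N+2)} . \tag{10}
$$
As $\rho\to\infty$, Laplace's method gives $X\simeq m^4/(8N^2a)$ and $Y\simeq m^4/(4N^2b)$. For all $N\ge2$, therefore,
$$
u^*=\frac6{N+2},\qquad v^*=\frac{6N}{(N-1)(N+2)},\qquad \omega_1=\omega_2=4 . \tag{11}
$$
The trajectories enter this node along straight lines.

For $D=1$, Eq. (5) describes a quantum top with Hamiltonian $H_0=(C-\kappa K^2)/2A$. Here $C$ is the $SO(N)$ Casimir operator, $K$ is the $O(2)$ charge, and $\kappa=1-1/y$. The field couples to $W=h_1Q_{11}+h_2Q_{22}$, where we absorb the normalization of $Q$ into $h$.

Acting on the ground state, $W$ creates a single level, with energy $m=e/2A$ and $e=N-1-\kappa$. Hence $\chi=2/(Nm)$ and $w\equiv\langle W^2\rangle=(h_1^2+h_2^2)/N$. The operator $W^2$ creates three excited levels, with energies $e_R/2A$ and squared norms $w_R$:

| $R$ | $SO(N)$ tensor, charge | $e_R$ | $w_R$ at $h=(1,0)$ | $w_R$ at $h=(1,1)$ |
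|---|---|---|---|---|
| 1 | symmetric traceless, $0$ | $2N$ | $\frac{N-2}{N^2(N+2)}$ | $\frac{2(N-2)^2}{N^2(N-1)(N+2)}$ |
| 2 | symmetric traceless, $\pm2$ | $2N-4\kappa$ | $\frac1{N(N+2)}$ | $\frac4{(N-1)(N+2)}$ |
| 3 | antisymmetric, $0$ | $2N-4$ | $0$ | $\frac2{N(N-1)}$ |

To obtain these weights, note that the neutral part of $W^2$ is
$$
\tfrac12\sum_ih_i^2(QQ^T)_{ii}+h_1h_2(Q_{11}Q_{22}-Q_{12}Q_{21}).
$$
The variance of $(QQ^T)_{ii}$ is $4(N-2)/[N^2(N+2)]$. Since $\mathrm{tr}\,QQ^T=2$, the covariance of two diagonal entries is $-1/(N-1)$ times this variance. The squares of the $2\times2$ minors of $Q$ sum to one, which gives $w_3$. Finally, $w_2=\langle W^4\rangle-w^2-w_1-w_3$ follows from Eq. (9).

Put $\Sigma_0=\sum_Rw_R$ and $\Sigma_1=\sum_Rw_R\,e/e_R$. The fourth-order shift of the ground-state energy is $(w^2-\Sigma_1)/m^3$. Therefore
$$
g=6N^2(w^2-\Sigma_1), \tag{12}
$$
which determines the whole curve $F(y)$ through $g(1,0)=u$ and $g(1,1)=4u-2v$. At $y=2$, that is $\kappa=1/2$,
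$$
u^*=\frac{3(16N^2-21N+6)}{2N(N-1)(N+2)},\qquad
v^*=\frac{3(2N-3)(4N^2-7N+2)}{(N-1)^2(N^2-4)} . \tag{13}
$$
For $N=3$ the fixed point is $(87/20,\,153/20)$. The tangent to the curve at the fixed point is given by
$$
\partial_\kappa g(1,0)=-\frac{3(N-2)(2N-1)}{N(N+2)(N-1)^2},\qquad
\partial_\kappa g(1,1)=\frac{12(7N^3-18N^2+14N-4)}{N(N^2-4)(N-1)^3}. \tag{14}
$$
These two numbers have opposite signs for every $N\ge3$.

To find $R_a$, restore the radial mode. The top then has the Hamiltonian $(\rho/s)^2H_0-(s/\rho)W$, and $\sigma$ moves in the potential $16a\rho^2\sigma^2$. Eliminating $\sigma$ gives
$$
\delta H=-\gamma(2H_0+W)^2,\qquad \gamma=\frac1{64a\rho^4}.
$$
This perturbation has three effects on the two-point function. It multiplies the gap by $1-4\gamma m$, it multiplies the matrix element of $W$ by $1+2\gamma m$, and it adds a contact term of relative weight $\gamma m$. Consequently
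$$
\frac{\delta\chi}{\chi}=9\gamma m,\qquad \frac{\delta m}{m}=-\frac72\gamma m .
$$

In a field, the ground-state energy $E$ shifts by $-\gamma\,[4E^2+12E\langle W\rangle+9\langle W^2\rangle]$. To the order needed, $E=-w/m$, $\langle W\rangle=2w/m$ and $\langle W^2\rangle=w+(\Sigma_0+2\Sigma_1)/m^2$. The quartic part of the shift is thus $\gamma(20w^2-9\Sigma_0-18\Sigma_1)/m^2$. Inserting these results into Eq. (3), we get
$$
\delta g=-3N^2\gamma m\,(3w^2+18\Sigma_0-7\Sigma_1). \tag{15}
$$
For $N\ge3$ we have $e<e_R$, so $\Sigma_1<\Sigma_0$. Hence $\delta g$ is negative for both choices of $h$ and cannot be parallel to the vector (14). Condition (8) holds, and
$$
\omega_1=\tfrac32,\qquad\omega_2=3\qquad(D=1,\ N\ge3). \tag{16}
$$

The planar case $N=2$ behaves differently. Level 3 is then the tunneling partner of the ground state, and its energy $E_3$ is exponentially small in $\rho^3$, whereas $m\propto\rho^{-2}$. The same perturbation theory gives $u\to21/4$ and $v\simeq12m/E_3\to\infty$. The flow has no chiral fixed point at all.

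For $D=2$ and $N\ge3$, the model (5) is weakly coupled at the scale $M_t$. With $l=\ln(M_t/\mu)$, its known one-loop flow [7] reads
$$
2\pi\frac{dA}{dl}=-\Big(N-2-\frac y2\Big),\qquad
2\pi A\frac{dy}{dl}=-\frac{N-1}2\,y\,(y-y^*), \tag{17}
$$
where $y^*=2(N-2)/(N-1)$. The logarithm contained in Eq. (6) agrees with the second of these equations at $y=2$. The flow conserves
$$
\zeta=\frac{y-y^*}{(Ay)^\lambda},\qquad \lambda=\frac{N-1}{N-2}. \tag{18}
$$

The essential point is that Eq. (2) starts this flow at $y=2$, while $y^*<2$ for every finite $N$. The flow begins at a large value $A=A_0$ and reaches $A=O(1)$ at the scale $m$, after a time $L=\ln(M_t/m)\propto A_0$. Hence $\zeta\propto L^{-\lambda}$. For $N=3$ we have $A=2A_0\sqrt{y-1}/y$, so that
$$
L\simeq4\pi A_0\int_1^2\frac{dy}{y^2\sqrt{y-1}}=\pi(\pi+2)A_0,\qquad
\zeta\simeq\frac{\pi^2(\pi+2)^2}{4L^2}. \tag{19}
$$
Higher loops change these leading forms only by terms of relative order $\ln L/L$.

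Up to the normalization of the field, the sigma model is specified by $m$ and $\zeta$. Equation (7) is therefore replaced by
$$
(u,v)=F(\zeta)+O\big(m^2\times\text{powers of }L\big),\qquad \zeta\propto L^{-\lambda}. \tag{20}
$$
The $Z_2$ vortices of the $N=3$ model do not alter this. Small pairs only renormalize $A$ and $y$. A pair of size $1/m$ has an action of order $\int A\,dl\sim L^2$, so it is suppressed beyond every power of $m$ [8].

Equation (20) contains no oscillating term, and it shows that trajectories merge at least as fast as $m^2$, up to logarithms. Under condition (8),
$$
\omega_1=0,\qquad\omega_2=2\qquad(D=2). \tag{21}
$$
The first equality needs only that $F$ is not constant. We make no claim about $\omega_2$ for $N=4$ [9]. Along the limiting curve the $\beta$-function vanishes as $\zeta^{1+1/\lambda}$. For $N=3$,
$$
m\frac{d\zeta}{dm}\simeq\frac{4}{\pi(\pi+2)}\,\zeta^{3/2}. \tag{22}
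$$

Condition (8) can be checked at large $N$ for all $0<D\le2$. Let $\Pi(q)$ be the one-loop bubble with mass $m$. Summing bubbles gives
$$
a_R^{-1}=a^{-1}+8N\Pi(0),\qquad u-\frac v2=24\,a_R\,m^{D-4},
$$
while $v$ is independent of $a$. Thus $R_a$ is a nonzero multiple of $(1,0)$.

A change of $y$ adds $\delta y\,j^2/(8\rho^2)$ to the Lagrangian, where $j_\mu=\phi_1\cdot\partial_\mu\phi_2-\phi_2\cdot\partial_\mu\phi_1$. In a field, the saddle point has masses $m_i$ and condensates $\bar\phi_i$, related by $\bar\phi_i^2+NI(m_i)=\rho^2$. The Gaussian contraction of $j^2$ equals $(\rho^2/N)\langle\mathrm{tr}\,\partial\Phi^T\partial\Phi\rangle$. It only rescales $A$ and leaves $u$ and $v$ unchanged.

The remaining contribution comes from the constraint $\phi_1\cdot\phi_2=0$. Up to a phase, the correlator of $j_\mu$ with $\phi_1\cdot\phi_2$ is
$$
\frac{q_\mu}{q^2}\Big\{\frac{\Delta\,q^2}{q^2+m^2}+N\big[I(m_1)-I(m_2)+(m_1^2-m_2^2)\Pi(q)\big]\Big\},
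$$
to first order in $\Delta=\bar\phi_1^2-\bar\phi_2^2$. The saddle-point equations reduce the braces to $\Delta\,[\Pi(q)/\Pi(0)-m^2/(q^2+m^2)]$. Imposing the constraint subtracts from $\langle j^2\rangle$ the squared modulus of this correlator, divided by $N\Pi(q)$ and integrated over $q$. The resulting change of $f$ is proportional to $(h_1^2-h_2^2)^2$, so
$$
\delta u=\frac{\delta v}2=-\frac{3m^{D-4}\,\delta y}{N\rho^2}\int\frac{d^Dq}{(2\pi)^D}\,\frac1{q^2\Pi(q)}\Big[\frac{\Pi(q)}{\Pi(0)}-\frac{m^2}{q^2+m^2}\Big]^2 . \tag{23}
$$

The integral converges. It is strictly positive, because $\Pi$ has no pole at $q^2=-m^2$. Hence $F'$ is a nonzero multiple of $(1,2)$, and condition (8) holds. In $D=2$ the prefactor $\delta y/\rho^2$ is the large-$N$ form of $\zeta$, as it must be.

In $D=1$, the large-$N$ results are $\delta u=-3\,\delta y/(2N^2)$ from Eq. (23) and $\delta u=-6m^3/(N^2a)$ from the bubble sum. They agree with Eqs. (14) and (15), which were derived independently.

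This calculation also explains the value $\omega_1=2$ of Refs. [2,6]. At $N=\infty$ we have $y^*=2$, and the logarithmic term in Eq. (20) is absent. The limits $N\to\infty$ and $m\to0$ therefore do not commute. The series show a drift in the expected direction: the published pairs are $2.01(11)$, $1.59(5)$ for $N=16$ [2], and $2.4(6)$, $0.8(4)$ for $N=6$ [6].

It remains to consider a two-dimensional critical point at finite $r$, which is how the focus for $N=2,3$ was interpreted in Ref. [2]. Here we apply an argument of Affleck [10]. Assume that the critical theory is scale invariant and reflection positive, and that its $SO(2)$ current is a local field of dimension one. Then
$$
\langle j_zj_z\rangle=\frac{k}{z^2},\qquad \langle j_{\bar z}j_z\rangle=\frac{c}{|z|^2}.
$$
Current conservation forces $c=0$. The two-point function of $\bar\partial j_z$ vanishes at separated points, so $\bar\partial j_z=0$ by positivity. Likewise $\partial j_{\bar z}=0$. Since $\Phi$ is charged, $k\ne0$.

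The operator $j_zj_{\bar z}$ is therefore a nonzero scalar of dimension exactly two, and it is invariant under all symmetries of Eq. (2). Such a critical point again has a zero stability exponent, for any $N\ge2$. This could be hidden from the flow only by an accidental decoupling for a whole interval of $v_0/u_0$. Barring that accident, neither kind of two-dimensional fixed point can be the attracting focus of Ref. [1].

Several ingredients of this work are known. For the $O(N)$ model, exact values of the four-point coupling in low dimensions appear in Ref. [11]. The value $\omega=2$ in $D=2$, with logarithmic corrections, appears in Ref. [12]. The flow (17) and the attraction of $y$ to $y^*$ are due to Azaria, Delamotte and Jolicoeur [7]. To our knowledge, the exponents (1), the fixed points (11) and (13), and the amplitude (23) are new. The method does not reach $D=3$, where the ordering transition occurs at finite $r$ and there is no small parameter for $N=2,3$. The low-dimensional results do provide exact tests for the resummation procedures used there.

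---

[1] P. Calabrese, P. Parruccini, and A. I. Sokolov, Phys. Rev. B **66**, 180403 (2002), cond-mat/0205046.

[2] P. Calabrese, E. V. Orlov, P. Parruccini, and A. I. Sokolov, cond-mat/0207187.

[3] B. Delamotte, M. Dudka, Yu. Holovatch, and D. Mouhanna, Phys. Rev. B **82**, 104432 (2010).

[4] P. Ribeca, arXiv:2610.39307, as summarized by C. A. Sánchez-Villalobos and A. Codello, arXiv:2612.37802.

[5] M. Reehorst, S. Rychkov, B. Sirois, and B. C. van Rees, SciPost Phys. **18**, 060 (2025).

[6] P. Calabrese and P. Parruccini, cond-mat/0105551.

[7] P. Azaria, B. Delamotte, and T. Jolicoeur, Phys. Rev. Lett. **64**, 3175 (1990). For general $N$, see P. Azaria, B. Delamotte, F. Delduc, and T. Jolicoeur, Nucl. Phys. B **408**, 485 (1993), and A. Pelissetto, P. Rossi, and E. Vicari, Nucl. Phys. B **607**, 605 (2001).

[8] For the analogous argument in $RP^{N-1}$ models, see M. Hasenbusch, Phys. Rev. D **53**, 3445 (1996), and F. Niedermayer, P. Weisz, and D.-S. Shin, Phys. Rev. D **53**, 5918 (1996).

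[9] For $N=4$ the target space is $S^3\times S^2$. Small instantons may then add a further real power of $m$ to Eq. (20). This does not affect $\omega_1$.

[10] I. Affleck, Phys. Rev. Lett. **55**, 1355 (1985). The assumptions are examined in Phys. Lett. B **417**, 123 (1998), hep-lat/9703015.

[11] M. Campostrini, A. Pelissetto, P. Rossi, and E. Vicari, hep-lat/9506002.

[12] P. Calabrese, M. Caselle, A. Celi, A. Pelissetto, and E. Vicari, hep-th/0005254.
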